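# The hyperbolicity of random graphs: a half-integer phase and the sparse regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d=np$. For $d\gg\log n$ we determine the limiting distribution of the Gromov hyperbolicity of $G(n,p)$. This settles the case left open by Mitsche and Prałat, in which the hyperbolicity passes through a half-integer phase. For all $d\ge1+\varepsilon$ we determine the hyperbolicity up to an additive error that is bounded in probability.

## 1. Introduction

The hyperbolicity $\delta(G)$ is the least $\delta$ such that, for all $u,v,x,y$ in a common component, the two largest of
$$\operatorname{dist}(u,v)+\operatorname{dist}(x,y),\quad \operatorname{dist}(u,x)+\operatorname{dist}(v,y),\quad \operatorname{dist}(u,y)+\operatorname{dist}(v,x)$$
differ by at most $2\delta$. Throughout,
$$G=G(n,p),\qquad \delta=\delta(G),\qquad d=np,\qquad L=\log n,\qquad \ell=\log n/\log d,$$
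and "a.a.s." means with probability $1-o(1)$.

### Previous results

Suppose $d\gg L^5/(\log L)^2$ and $1-p\gg n^{-2}$, and let $j$ be least with $d^j/n-2L\to\infty$. Mitsche and Prałat [7] proved that a.a.s.:

- $\delta=(j-1)/2$ if $j$ is odd;
- $\delta=j/2$ if $j$ is even and $d^{j-1}\le nL/16$;
- $j/2-1\le\delta\le j/2$ otherwise.

They also treated $1-p=O(n^{-2})$. They left two problems open: to close the gap in the third case, and to handle sparser graphs.

For constant $d>1$, Narayan, Saniee and Tucci [8] showed that $\delta$ is not bounded. Li and Shi [6] found long geodesic cycles, which give $\delta\ge(\frac12-o(1))\ell$. Gilbert and Yim [4] studied averaged variants, and record $\delta=\Theta(\log n)$ for $d\ge4.67$. In the other direction, $\delta$ is at most half the diameter. Riordan and Wormald [9] showed that the diameter is $\ell+2L/\log(1/(dq))+O_p(1)$, where $q$ is the Poisson extinction probability:
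$$q=e^{-d(1-q)},\qquad 0<q<1 .$$
To my knowledge, the limit of $\delta/\log n$ was not known for any constant $d>1$.

### New results

**Theorem A.** Suppose $d/L\to\infty$ and $d^3\le3nL$. Let $k\ge2$ be the largest integer with $\lambda:=d^{2k-1}/n\le3L$. Define $\gamma$, $w\in(0,1)$ and $f$ by
$$\gamma=\lambda/d,\qquad w=e^{-\gamma w},\qquad f=\exp\big(-d(2-2w-\gamma w^2)\big).\tag{1}$$
Then a.a.s. $\delta\in\{k-1,k-\frac12,k\}$, and
$$\mathbb P(\delta\le k-\tfrac12)=e^{-d^{4k}f^2/8}+o(1),\qquad \mathbb P(\delta=k-1)=e^{-n^2f/2}+o(1).$$

The range $d^3>3nL$ is settled in [7]. Since $\gamma\to0$, we have $\log(1/f)=\lambda(1+O(\gamma))$. In particular $f\sim e^{-\lambda}$ when $d\gg L^2$. With $j=2k$ and any fixed $\eta>0$, Theorem A gives, a.a.s.,
$$\delta=\begin{cases} j/2&\text{if }\ \lambda/L\le \frac j{j-1}-\eta,\\ (j-1)/2&\text{if }\ \frac j{j-1}+\eta\le\lambda/L\le2-\eta,\\ j/2-1&\text{if }\ \lambda/L\ge2+\eta.\end{cases}$$
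Thus the hyperbolicity drops strictly before the diameter does.

**Theorem B.** For every $\varepsilon>0$ there is $C_0$ with the following property. If $d=d(n)\ge1+\varepsilon$ and
$$h^*=\frac12\left(\frac{\log n}{\log d}+\frac{\log n+\log\log n}{\log(1/(dq^2))}\right),$$
then for every fixed $K$,
$$\mathbb P(|\delta-h^*|>K)\le d^{\,C_0-K}+o(1).$$

So $\delta=h^*+O_p(1)$, and if $d\to\infty$ the error is a.a.s. at most an absolute constant. For $d=2$ the bounds above place $\delta/\log n$ between about $0.72$ and $1.83$; Theorem B gives the limit $0.92\ldots$. We do not determine the exact value when $d=O(\log n)$, and we do not treat $d\to1$.

Our lower bounds use cycles with four equally spaced corners, as in [7]. The view of large distances as delays in a branching process follows [9].

## 2. Preliminaries

We always assume $d\ge1+\varepsilon$, and pass to subsequences when convenient. Implicit constants, and small positive constants $c$, may depend on $\varepsilon$ but not on $K$.

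We use the Chernoff bounds, Harris's inequality, the method of factorial moments, and Janson's inequalities [5, Theorems 2.14 and 2.18]. To state the last, let $N$ count the members of a family of edge sets that are present in $G$. Let $\Delta$ be the expected number of ordered pairs of distinct, intersecting members that are both present. Then
$$\mathbb P(N=0)\le e^{-(\mathbb EN)^2/(\mathbb EN+\Delta)}\le e^{-\mathbb EN+\Delta},\qquad \mathbb P(N\le\tfrac12\mathbb EN)\le e^{-(\mathbb EN)^2/(8(\mathbb EN+\Delta))}.\tag{2}$$
Also, for $x+y+d=o(\sqrt n)$,
$$\mathbb P(\mathrm{Bin}(n-y,p)=x)=\big(1+O((x+y+d)^2/n)\big)\,\mathbb P(\mathrm{Po}(d)=x).\tag{3}$$

### Geodesic quadrilaterals

For vertices $z_1,\dots,z_4$, with indices mod 4, put $k_i=\operatorname{dist}(z_i,z_{i+1})$, $m_1=\operatorname{dist}(z_1,z_3)$ and $m_2=\operatorname{dist}(z_2,z_4)$. The inequalities in the next lemma are standard; see [2, 7].

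**Lemma 1.** A finite graph of hyperbolicity $h>0$ has a cycle made of four geodesics, from $z_i$ to $z_{i+1}$, such that
$$m_1+m_2-\max(k_1+k_3,k_2+k_4)=2h,\qquad k_i\ge h,\qquad m_i\ge2h.$$
In particular, if the diameter is at most $D$, then $h\le\lfloor D/2\rfloor$.

*Proof.* Among quadruples satisfying the equality, choose one minimizing $\sum k_i$. From $m_1\le k_1+k_2$ and $m_2\le k_1+k_4$ we get $k_1\ge h$. From $m_2\le\frac12\sum k_i\le\max(k_1+k_3,k_2+k_4)$ we get $m_1\ge2h$. The other inequalities are symmetric.

Choose geodesics for the four sides. If two opposite sides meet, say the first and third, then $m_1+m_2\le k_1+k_3$, which is impossible. If the two sides at $z_1$ share a vertex at distance $t>0$ from $z_1$, replace $z_1$ by that vertex. This decreases $k_1$ and $k_4$ by $t$, and $m_1$ by at most $t$, contradicting minimality. So the sides form a cycle.

Finally, $2D\ge m_1+m_2\ge2h+2\lceil h\rceil$, so $D\ge2\lceil h\rceil$. ∎

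A *$k$-frame* is a cycle of length $4k$ in $K_n$ with a set of four equally spaced *corners*. Its *diagonals* are the two pairs of opposite corners. A pair of vertices is *far* if its distance in $G$ is at least $2k$, possibly infinite. A frame is a *$k$-square* if its cycle lies in $G$ and both diagonals are far.

A $k$-square gives $\delta\ge k$. Conversely, if $\operatorname{diam}G\le2k$ and $\delta\ge k$, then Lemma 1 gives a $k$-square.

### Counting paths

For $H,Q\subseteq K_n$, define the *weight*
$$\mathrm{wt}_H(Q)=p^{|E(Q)\setminus E(H)|}=\mathbb P(Q\subseteq G\mid H\subseteq G).$$
Let $Q$ be a path, or a cycle meeting $H$. Cut $Q$ at all its vertices in $H$. The pieces that are not edges of $H$ are called *ears*. The components of $Q\cap H$, possibly single vertices, are called *stretches*. Ears of length $g$ with prescribed ends have total weight at most $n^{g-1}p^g=d^g/n$.

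**Lemma 2.** Let $H$ have $O(L)$ vertices and maximum degree at most 2, and let $m=O(L)$. Consider the paths of length at most $m$ between two given vertices.

(a) Those with at least two ears have total weight at most $L^{O(1)}d^m/n^2$.

(b) Those with exactly one ear, preceded by at least $i$ edges and followed by at least $j$ edges, have total weight $O(d^{m-i-j}/n)$.

*Proof.* For a path with $r$ ears there are $L^{O(r)}$ choices of stretches and ear lengths. Each choice contributes at most $d^m/n^r$. Summing over $r\ge2$ gives (a). For (b), there are at most two choices for an initial or final stretch of a given length. Sum the geometric series over these two lengths and the length of the ear. ∎

**Lemma 3.** Let $F$ be a graph on $U\subseteq[n]$ with maximum degree $D\ge1$, and let $1\le m=O(L)$. Let $N$ count the paths of length $m$ in $G$ whose ends form an edge of $F$ and whose interior avoids $U$. Put $\nu=e(F)d^m/n$. Then
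$$\nu\big(1-L^{O(1)}|U|/n\big)\le\mathbb EN\le\nu,\qquad \Delta\le\nu\big(O(Dd^{m-1}/n)+L^{O(1)}\nu/n\big).$$
Consequently $\mathbb P(N=0)\le e^{-\nu(1-\xi)}$, where $\xi=O(Dd^{m-1}/n)+L^{O(1)}(|U|+\nu)/n$.

*Proof.* The estimate of $\mathbb EN$ is immediate. Fix a path $P$ of the family and apply Lemma 2 with $H=P$. Any other member $Q$ has an ear. If $Q$ has exactly one ear and shares an edge with $P$, then an end of $Q$ lies on $P$. This end is in $U$, so it is an end of $P$. Such paths $Q$ therefore have total weight $O(Dd^{m-1}/n)$. Those with two or more ears have total weight at most $L^{O(1)}\nu/n$. Now use (2). ∎

## 3. Proof of Theorem A

In this section $d/L\to\infty$ and $d^3\le3nL$. First,
$$m=O(L)\ \text{ and }\ d^m\ge3nL\quad\Longrightarrow\quad\operatorname{diam}G\le m\ \text{ a.a.s.}\tag{4}$$
Indeed, Lemma 3 for a single pair gives $\mathbb EN\sim\nu\ge3L$ and $\Delta=O(\nu^2/d)$. So $\mathbb P(N=0)\le n^{-3+o(1)}$ by (2), and a union bound proves (4).

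In Lemmas 4–6, $k\ge1$ is any integer with $d^{2k}\ge n^{2/5}$ and $\lambda=d^{2k-1}/n\le3L$. The quantities $\gamma,w,f$ are given by (1), and $r\ge1$ is fixed. We have
$$k=o(L),\qquad d^{2k}\le n^{4/3+o(1)},\qquad f\ge n^{-4},\qquad e^{-\Omega(d)}=o(f^r).$$

**Lemma 4.** (a) Any $r$ distinct pairs are all far with probability at most $f^rn^{o(1)}$.

(b) Any $r$ vertex-disjoint pairs are all far with probability $(1+o(1))f^r$.

*Proof.* For (a), apply Lemma 3 to these pairs with $m=2k-1$. Here $\nu=r\lambda$ and $\xi=o(1)$.

Part (b) is trivial for $k=1$, when both sides are $1-o(1)$. Let $k\ge2$ and $\theta=d^{2k-3}/n=\gamma/d$. For independent $X,Y\sim\mathrm{Po}(d)$, put
$$J=\mathbb E\big[e^{-\theta XY};\ X,Y\in[d/2,2d]\big].$$

*Evaluation of $J$.* Let $a=dw\sim d$. Since $\theta a=\gamma w=\log(1/w)$, we have $\mathbb P(\mathrm{Po}(d)=x)=e^{a-d+\theta ax}\,\mathbb P(\mathrm{Po}(a)=x)$. Hence, for independent $X',Y'\sim\mathrm{Po}(a)$,
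$$J=e^{2(a-d)+\theta a^2}\,\mathbb E\big[e^{-\theta(X'-a)(Y'-a)};\ X',Y'\in[d/2,2d]\big].$$
The prefactor is $f$. The integrand tends to 1 in probability because $\theta d\to0$. Its square is at most $e^{\theta(X'-a)^2}e^{\theta(Y'-a)^2}$. This has bounded expectation on the stated range, since $\mathbb P(|X'-a|\ge y)\le2e^{-cy^2/d}$ for $0\le y\le2d$. By uniform integrability, $J\sim f$.

*Upper bound.* Let $R$ be the set of the $2r$ given vertices. For each $z\in R$ in turn, reveal the set $A_z$ of its neighbours outside $R$ and the earlier sets. With probability $1-e^{-\Omega(d)}$ all sizes lie in $[d/2,2d]$. On that range, by (3), their joint probabilities are $1+o(1)$ times those of independent $\mathrm{Po}(d)$ variables.

Apply Lemma 3 with $U=R\cup\bigcup A_z$ and $m=2k-3$. Take $F$ to be the union of the complete bipartite graphs between $A_u$ and $A_v$, over the given pairs $uv$. The paths counted use only unrevealed pairs. We have $\nu=\theta\sum_{uv}|A_u||A_v|=O(\lambda)$ and
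$$\nu\xi=O(\lambda^2/d^2)+L^{O(1)}d/n=o(1).$$
So all the pairs are far with probability at most $(1+o(1))J^r+e^{-\Omega(d)}$.

*Lower bound.* By Harris's inequality it suffices to treat one pair $uv$. Let $x,y\in[d/2,2d]$ be integers. With probability $(1+o(1))\mathbb P(X=x)\mathbb P(Y=y)$, the vertices $u,v$ are nonadjacent and have disjoint neighbourhoods of sizes $x,y$. They are then far if $G-\{u,v\}$ has no path of length at most $2k-3$ between these neighbourhoods. By Harris's inequality, this has probability at least
$$\prod_{i=1}^{2k-3}(1-p^i)^{xyn^{i-1}}=e^{-\theta xy(1+O(1/d+p))}=(1+o(1))e^{-\theta xy}.$$
Summing over $x,y$ gives $(1+o(1))J$. ∎

**Lemma 5.** Let $H$ be the union of the cycles of $r$ vertex-disjoint $k$-frames. Given $H\subseteq G$, all these frames are squares with probability $(1+o(1))f^{2r}$.

*Proof.* The conditioned graph is distributed as $G\cup H$. The diagonals are far in $G\cup H$ exactly when two decreasing events hold:

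- they are far in $G$;
- no path of $G\cup H$ of length less than $2k$ joins a diagonal and uses an edge of $H$.

A path of the latter kind has an ear. By Lemma 2, the second event fails with probability $O(\gamma)+L^{O(1)}/n=o(1)$. Apply Harris's inequality and Lemma 4(b). ∎

Let $X$ now count the $k$-squares and $Y$ the far pairs. Put $\mu=d^{4k}f^2/8$ and $\mu'=n^2f/2$.

**Lemma 6.** We have $\mathbb E(Y)_r\sim(\mu')^r$ and $\mathbb EX\sim\mu$. If $\mu$ is bounded away from zero, then $\mathbb E(X)_r\sim\mu^r$.

*Proof.* By Lemma 4, tuples of disjoint pairs contribute $(1+o(1))(\mu')^r$ to $\mathbb E(Y)_r$. The other tuples contribute at most $n^{2r-1+o(1)}f^r$.

There are $(n)_{4k}/8$ frames. By Lemma 5, tuples of vertex-disjoint frames contribute $(1+o(1))\mu^r$ to $\mathbb E(X)_r$. It remains to bound the other tuples when $\mu\ge c$, that is, when $f=\Omega(d^{-2k})$.

Suppose a tuple has $e$ edges and $t$ distinct diagonals in total. By Harris's inequality and Lemma 4(a), it consists of squares with probability at most $p^ef^tn^{o(1)}$. We sum $p^ef^t$ by choosing the frames one at a time. Let $H$ be the union of the earlier cycles. A new frame with cycle $C$ and $j$ new diagonals *costs* $\mathrm{wt}_H(C)f^j$.

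Frames disjoint from $H$ have total cost at most $\mu$. Since $H$ has bounded degree and $O(L)$ vertices, and $k=o(L)$, only $n^{o(1)}$ frames have $C\subseteq H$.

Now suppose that $C$ meets $H$ and has ears, of lengths $g_1,g_2,\dots$. There are $e^{O(k)}=n^{o(1)}$ choices for the positions of the stretches on $C$. There are at most $|V(H)|$ choices for the first vertex of each stretch, and $e^{O(k)}$ choices for all their other vertices. There are as many stretches as ears. So the total cost for given $j$ is at most
$$n^{o(1)}f^j\max\prod_i\varphi(g_i),\qquad \varphi(g)=|V(H)|\,d^g/n.$$
Note that $\varphi(g)\le n^{-1/3+o(1)}$ for $g\le k$.

- If $j=2$, the cost is at most $f^2d^{4k}n^{-1+o(1)}=\mu n^{-1+o(1)}$.
- If $j=1$, two opposite corners lie in $H$, and each half of $C$ contains at most one ear longer than $k$. The cost is at most
$$n^{o(1)}f\,(1+d^{4k}/n^2)\le\mu n^{o(1)}(d^{-2k}+d^{2k}/n^2)\le\mu n^{-2/5+o(1)}.$$
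- If $j=0$, all corners lie in $H$, so every ear has length at most $k$. The cost is at most $n^{-1/3+o(1)}$.

Thus every step costs at most $\mu n^{o(1)}$ in total. Consider the first frame that meets an earlier one. Either it has an ear, or it is an earlier cycle with a different set of corners. The latter possibility costs $O(kf^2)=O(\mu k/d^{4k})$. So this step costs at most $\mu n^{-1/3+o(1)}$, and the non-disjoint tuples contribute $o(\mu^r)$. ∎

*Proof of Theorem A.* Let $k$ be as in the theorem. Since $d^{2k+1}>3nL$, (4) and Lemma 1 give $\delta\le k$ a.a.s. Also $d^{2k-2}\ge n^{2/5}$, so Lemma 6 applies to both $k$ and $k-1$. For $k-1$ we have $f\to1$ and $\mu\to\infty$. Chebyshev's inequality then gives a $(k-1)$-square, so $\delta\ge k-1$ a.a.s.

If $\mu\to\infty$ for $k$ itself, the same argument gives $\delta=k$ a.a.s. Suppose instead that $\mu$ converges to a finite limit. Then $f=O(n^{-2/5})$, so $\lambda=\Omega(L)$ and $d^{2k}=\lambda dn\ge3nL$. By (4), a.a.s. $\operatorname{diam}G\le2k$, and in that case $\delta=k$ if and only if $X>0$. By Lemma 6, $\mathbb P(X=0)=e^{-\mu}+o(1)$. This proves the first formula.

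Lemma 6 also gives $\mathbb P(Y=0)=e^{-\mu'}+o(1)$, and $Y=0$ implies $\delta\le k-1$ by Lemma 1. It remains to show that a.a.s. $Y>0$ implies $\delta\ge k-\frac12$. If $\lambda<1$ then $\mu\to\infty$ and there is nothing to prove. So assume $\lambda\ge1$.

Fix $u,v$. Let $N$ count the $u$–$v$ paths of length $2k$ in $G$, and put $\nu=d^{2k}/n\ge d$. By Lemma 3 and (2),
$$\mathbb P(N\le\nu/3)\le e^{-\Omega(d)}=o(f).$$
Let $B$ count the ordered pairs $(P,Q)$ of these paths that share an interior vertex or whose midpoints are at distance at most $2k-2$.

By Lemma 2, for given $P$, the paths $Q$ sharing an interior vertex with $P$ have total weight at most $1+O(\nu/d)+L^{O(1)}\nu/n=o(\nu)$. If $P\cup Q$ is a cycle, Lemma 2 shows that, given its presence, the midpoints are within distance $2k-2$ with probability $O(\gamma)=o(1)$. Hence $\mathbb EB=o(\nu^2)$. Since $B$ is increasing, the inequalities of Harris and Markov give
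$$\mathbb P(uv\text{ is far and }B\ge\nu^2/9)=o(f).$$

So the expected number of far pairs with $N^2\le B$ is $o(\mu')$. If $\mu'$ is bounded, a.a.s. there is no such pair. If $\mu'\to\infty$, a.a.s. there are fewer than $\mu'/2$ of them, while $Y\ge\mu'/2$. In both cases, a.a.s. $Y>0$ implies that some far pair $uv$ has $N^2>B$.

For that pair, there are midpoints $x,y$ with $\operatorname{dist}(x,y)\ge2k-1$, each within distance $k$ of both $u$ and $v$. Therefore $2\delta\ge2k+(2k-1)-2k=2k-1$. ∎

## 4. Theorem B: the upper bound

In Sections 4 and 5 we assume $1+\varepsilon\le d\le L^2$. Put
$$\kappa=\log(1/q)=d(1-q),\qquad \beta=2\kappa-\log d,\qquad s=\log(nL)/\beta,$$
so that $h^*=(\ell+s)/2$. We have $d\sqrt q=\kappa/(2\sinh(\kappa/2))<1$. Together with continuity and $\kappa\sim d$ as $d\to\infty$, this gives
$$cd\le\kappa\le d,\qquad \kappa\ge(2+c)\log d,\qquad \max(\kappa,3\log d)\le\beta\le2\kappa,\qquad dq\le1-c.\tag{5}$$

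Let $\omega=\lceil L^4\rceil$ and $t_0=\lceil\log_d\omega\rceil=o(\ell)$. Let $\sigma(v)$ be the least radius of a ball about $v$ containing at least $\omega$ vertices, or $\infty$ if there is none. Clearly
$$\sigma(u)\le\sigma(v)+\operatorname{dist}(u,v).\tag{6}$$

**Lemma 7.** There are constants $C_1$ and $\rho\in(0,1)$ such that the following holds. Let $H$ have $O(L)$ vertices, let $Z\subseteq V(H)$, and let $j_z\ge0$ be integers. Then
$$\mathbb P\big(\sigma(z)>t_0+j_z\text{ for all }z\in Z\mid H\subseteq G\big)\le2\prod_{z\in Z}q\exp(C_1d\rho^{j_z}).$$

*Proof.* From each $z\in Z$ in turn, grow a breadth-first tree to depth $t_0+j_z$, adding only vertices outside $H$ and the earlier trees. On the event in question, every tree has fewer than $\omega$ vertices. There are then $L^{O(1)}$ exploration steps. By (3), the probability is at most $(1+o(1))\prod_z\pi(t_0+j_z)$, where $\pi(t)$ is the probability that generation $t$ of a $\mathrm{Po}(d)$ branching process has fewer than $\omega$ individuals.

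Let $g(x)=e^{-d(1-x)}=qe^{d(x-q)}$, with $t$-th iterate $g_t$. Put $q_t=g_t(0)$ and $x_t=g_t(1-1/\omega)$, so that $q_t\le q\le x_t$. Since $(1-1/\omega)^i\ge1/3$ for $i<\omega$,
$$\pi(t)\le q+3(x_t-q_t).$$
Let $y_t=1-x_t$. From $1-e^{-x}\ge x/(1+x)$ we get $1/y_{t+1}\le1+1/(dy_t)$. Hence $1/y_{t_0}\le1+d/(d-1)$. So $x_{t_0}\le\bar x$ for a constant $\bar x<1$, which we take larger than the value of $q$ at $d=1+\varepsilon$.

The quotient $(g(\bar x)-q)/(\bar x-q)$ is less than 1, is continuous in $d$, and tends to 0 as $d\to\infty$. Let $\rho<1$ be its supremum over $d\ge1+\varepsilon$. By convexity, $|g(x)-q|\le\rho|x-q|$ on $[0,\bar x]$. Thus $x_{t_0+j}$ and $q_{t_0+j}$ are within $\rho^j$ of $q$ for all $j\ge0$. For $j\ge1$ and $u=d\rho^{j-1}$, the formula $g(x)=qe^{d(x-q)}$ now gives
$$\pi(t_0+j)\le q\big(1+3(e^u-e^{-u})\big)\le qe^{6u}.$$
For $j=0$, use $1\le qe^d$. ∎

**Lemma 8.** There are a constant $\eta>0$ and an integer $t_*=t_0+O(1)$ with the following property. Call $v$ *fast* if $\sigma(v)\le t_*$. Then a.a.s. every path of $G$ with $l=\lfloor\ell\rfloor$ vertices contains more than $\eta l$ fast vertices.

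*Proof.* By (5), we can fix $\eta$ so small that $d^2(e/\eta)^\eta q^{(1-\eta)^2}\le1-c$. Choose a constant $j$ with $C_1d\rho^j\le\eta\kappa$, and let $t_*=t_0+j$. The expected number of paths with $l$ vertices is at most $nd^{l-1}\le d^{2l}$. By Lemma 7, the expected number with at most $\eta l$ fast vertices is at most
$$2d^{2l}(e/\eta)^{\eta l}q^{(1-\eta)^2l}=o(1).\qquad∎$$

The *search from $v$* is breadth-first search, in which processing a vertex reveals all pairs containing it. It stops once at least $\omega$ vertices have been found, or when the component is exhausted. It determines $\sigma(v)$, and all vertices found are within distance $\sigma(v)$ of $v$. Searches are *separated* if each finds at least $\omega$ vertices and the sets found are pairwise disjoint.

**Lemma 9.** Condition on $H\subseteq G$, where $H$ is empty or a cycle. Run searches from at most four given vertices, including $u$ and $v$. Outside a set of outcomes of probability $e^{-\Omega(\omega)}$, every separated outcome satisfies, for all integers $y\ge1$,
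$$\mathbb P\big(\operatorname{dist}(u,v)>\sigma(u)+\sigma(v)+y\mid\text{searches}\big)\le e^{-c\omega^2d^y/n}+e^{-L^2/2}.$$

*Proof.* Let $a=\lceil c_1\omega\rceil$, where $c_1>0$ is a small constant. Suppose a search finds at least $\omega$ vertices but leaves fewer than $a$ of them unprocessed. Then fewer than $\omega$ vertices had been found after its first $\omega-a$ steps. Each of these steps tests at least $n-\omega$ fresh pairs, each present with probability at least $p$. Since $(\omega-a)(n-\omega)p\ge(1+\varepsilon/2)\omega$, this has probability $e^{-\Omega(\omega)}$.

Otherwise, choose sets $A_u,A_v$ of $a$ unprocessed vertices found from $u,v$ respectively. Let $U$ consist of these sets and all processed vertices. Pairs avoiding the processed vertices are unrevealed, and edges of $H$ only help to create paths.

Apply Lemma 3 to the complete bipartite graph between $A_u$ and $A_v$. Take $m$ to be the smaller of $y$ and the least integer $m'$ with $a^2d^{m'}/n\ge L^2$. Then $1\le m=O(L)$ and $\nu\le dL^2$. So $\xi=O(\nu/(ad))+o(1)=o(1)$, and the bound follows. ∎

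Take $H$ empty and $y=\lceil\ell\rceil$. A union bound shows that a.a.s. all fast $u,v$ have $\operatorname{dist}(u,v)\le2t_*+\lceil\ell\rceil$; if their searches intersect, this is immediate. By Lemma 8, a geodesic longer than $4\ell$ would contain fast vertices more than $2\ell$ apart. Hence
$$\text{a.a.s. every component of }G\text{ has diameter at most }4\ell.\tag{7}$$

**Proposition 10.** For fixed $K\ge0$, $\ \mathbb P(\delta\ge h^*+K)\le e^{O(d)-4\beta K}+o(1)$.

*Proof.* Put $h=h^*+K\ge\ell/2$. Suppose that $\delta\ge h$ and that (7) and the conclusion of Lemma 8 hold. Lemma 1 gives a cycle $C$ with corners $z_i$ such that
$$h\le k_i\le4\ell,\qquad 2h\le m_i\le4\ell,\qquad \max(k_1+k_3,k_2+k_4)\le m_1+m_2-2h.\tag{8}$$

*Step 1: the corners are separated.* Write $\sigma_i=\sigma(z_i)$. By (6), an arc of $C$ centred at $z_i$ with radius at most $\sigma_i$ contains at most $2(t_*+1)=o(\ell)$ fast vertices. Lemma 8 therefore gives $\sigma_i<\ell/2$.

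If $\sigma_i+\sigma_{i+1}\ge k_i$, take such arcs at $z_i$ and $z_{i+1}$ with radii summing to $k_i$. Their union is connected, has $\min(2k_i+1,|C|)\ge\ell$ vertices, and contains $o(\ell)$ fast vertices. This contradicts Lemma 8. Since the sides are geodesics and $m_i\ge\ell$, the following event holds:

$\mathcal S$: the searches from the four corners are separated, and $\sigma_i+\sigma_{i+1}<k_i$ for all $i$.

*Step 2: one cycle.* Fix integers satisfying (8), and a cycle $C\subseteq K_n$ with corners $z_i$ and arc lengths $k_i$. In this step we condition on $C\subseteq G$. Put $T_i=\max(\sigma_i-t_0,0)$. We claim that for integers $R_1,R_2\le4\ell$,
$$\mathbb P(\mathcal S,\ T_1+T_3\ge R_1,\ T_2+T_4\ge R_2)\le L^2e^{O(d)}q^{2(R_1+R_2)}.\tag{9}$$

We may assume $R_1,R_2\ge0$. On the event there are integers $0\le b_i\le T_i$ with $b_1+b_3=R_1$, $b_2+b_4=R_2$ and $b_i+b_{i+1}<k_i$. There are $O(L^2)$ choices for them.

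For each choice, the arcs $\{z:\operatorname{dist}_C(z,z_i)<b_i\}$ are disjoint and contain at least $2(R_1+R_2)-4$ vertices in total. By (6), a vertex $z$ of the $i$-th arc has $\sigma(z)>t_0+j_z$, where $j_z=b_i-1-\operatorname{dist}_C(z,z_i)$. Each value of $j_z$ occurs at most eight times. So Lemma 7 proves (9).

Now put $S_i=m_i-\lceil\ell\rceil-3$ and
$$x=\max(0,\ S_1-T_1-T_3,\ S_2-T_2-T_4).$$
If $x\ge1$, apply Lemma 9 to a diagonal attaining this maximum, with $y=\lceil\ell\rceil+2-2t_0+x$. We have $\omega^2d^y/n\ge d^x$. So that diagonal has distance at least its prescribed value $m_i$ with conditional probability at most $e^{-cd^x}+e^{-L^2/2}$. Moreover,
$$1+\sum_{x\ge1}q^{-4x}e^{-cd^x}\le1+\sum_{x\ge1}e^{d(4x-c(1+\varepsilon)^{x-1})}\le e^{O(d)}.$$
Summing over $x$ and using (9) with $R_i=S_i-x$, we obtain
$$\mathbb P\big(\mathcal S,\ \operatorname{dist}(z_1,z_3)\ge m_1,\ \operatorname{dist}(z_2,z_4)\ge m_2\big)\le L^2e^{O(d)}q^{2(m_1+m_2-2\ell)}+e^{-\Omega(L^2)}.\tag{10}$$

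*Step 3: summation.* The expected number of cycles in $G$ with marked corners and given arc lengths is at most $d^{\sum k_i}\le n^{16}$. So the last term of (10) contributes $o(1)$ in total.

Write $m_1+m_2=4h+y$, where $y\ge0$ ranges over a translate of the integers. By (8), $m_i\in[2h,2h+y]$, $k_i\in[h,h+y]$ and $\sum k_i\le4h+2y$. The main term of (10) therefore contributes at most
$$L^2e^{O(d)}d^{4h}q^{8h-4\ell}\sum_y(y+1)^5(dq)^{2y}.$$
The sum is $O(1)$ by (5). Since $4h=2\ell+2s+4K$,
$$d^{4h}q^{8h-4\ell}=n^2e^{-\beta(2s+4K)}=L^{-2}e^{-4\beta K}.$$
The proposition follows. ∎

## 5. Theorem B: the lower bound

**Proposition 11.** For every fixed integer $K\ge2$, $\ \mathbb P(\delta<h^*-2K-2)\le O(d^{-2K})+o(1)$.

*Proof.* Put
$$t=\max(0,\lfloor s/2\rfloor-K),\qquad k=\lfloor\ell/2\rfloor+t-K.$$
Then $h^*-2K-2\le k\le h^*$, so it suffices to find a $k$-square. By (5), $s\le(\frac13+o(1))\ell$. Also $q^{-2s}=d^{\ell+s}L$. Hence
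$$d^k\le n^{2/3+o(1)},\qquad q^{-s}=d^kn^{o(1)}.\tag{11}$$

*Step 1: bare vertices.* For $H\subseteq G$, call $z\in V(H)$ *bare for $H$* if its component in $G-E(H)$ is a tree with at most $\omega$ vertices that contains no other vertex of $H$. Uniformly over $H$ with $O(L)$ vertices and $Z\subseteq V(H)$,
$$\mathbb P(\text{all of }Z\text{ is bare for }H\mid H\subseteq G)=(1+o(1))q^{|Z|}.\tag{12}$$

To see this, explore as in Lemma 7, without a depth limit. By (3), all the trees die out with at most $\omega$ vertices with probability $(1+o(1))\mathbb P(|\mathcal T|\le\omega)^{|Z|}$, where $\mathcal T$ is a $\mathrm{Po}(d)$ branching tree. The $L^{O(1)}$ untested pairs among $H$ and the trees, other than edges of $H$, are all absent with probability $1-o(1)$. Finally,
$$\mathbb P(\omega<|\mathcal T|<\infty)\le\sum_{j>\omega}\mathbb P(\mathrm{Po}(dj)<j)\le e^{-\Omega(\omega)}=o(q/L).$$
This proves (12).

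*Step 2: configurations.* A *configuration* $\alpha$ consists of a sequence of $4k$ distinct vertices, viewed as a cycle $C_\alpha$, and two integers $b_1,b_2\in[0,t/20]$. Its corner $z_i$ is the vertex in position $ik$. Put
$$(r_1,r_2,r_3,r_4)=(t+b_1,\ t+b_2,\ t-b_1,\ t-b_2),\qquad Z_\alpha=\bigcup_i\{z:\operatorname{dist}_{C_\alpha}(z,z_i)<r_i\}.$$
If $t=0$, then $Z_\alpha$ is empty. Otherwise it consists of four arcs. Since $t\le(\frac16+o(1))\ell$, every arc and every gap between arcs then has at least $t$ vertices. In both cases $|Z_\alpha|=M:=\max(8t-4,0)$.

Say that $\alpha$ *occurs* if $C_\alpha\subseteq G$ and all of $Z_\alpha$ is bare for $C_\alpha$. Let $X$ count the configurations that occur. By (12),
$$\mu:=\mathbb EX\sim(\lfloor t/20\rfloor+1)^2d^{4k}q^M\ge c(t+1)^2n^2d^{-4K-4}e^{-4\beta t}.\tag{13}$$
If $t=0$, this is at least $n^{2-o(1)}$. If $t\ge1$, then $e^{-4\beta t}\ge e^{4\beta K}/(nL)^2$ and $(t+1)(K+1)\ge s/2\ge L/(2\beta)$. Using $d\le e^{\beta/3}$ and $K\ge2$, we get
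$$\mu\ge\frac{c\,e^{2\beta K}}{\beta^2(K+1)^2}\ge c'e^{\beta K}.$$
In either case $1/\mu=O(d^{-3K})$.

*Step 3: the second moment.* Suppose $\alpha$ and $\alpha'$ both occur. No edge of the tree at a bare vertex lies on a cycle of $G$. Hence all of $Z_\alpha\cup Z_{\alpha'}$ is bare for $C_\alpha\cup C_{\alpha'}$. By (12),
$$\mathbb P(\alpha'\text{ occurs}\mid\alpha\text{ occurs})\le(1+o(1))\,\mathrm{wt}_{C_\alpha}(C_{\alpha'})\,q^{|Z_{\alpha'}\setminus Z_\alpha|}.$$
Fix $\alpha$ and sum over $\alpha'$ in three classes.

(i) *Vertex-disjoint cycles.* These contribute at most $(1+o(1))\mu$.

(ii) *Distinct cycles that meet.* Then $C_{\alpha'}$ has $r\ge1$ ears and $r$ stretches with respect to $C_\alpha$. Suppose the $i$-th stretch has $l_i$ edges and contains $y_i$ vertices of $Z_\alpha$. Then $|Z_{\alpha'}\setminus Z_\alpha|\ge M-\sum y_i$. There are $L^{O(r)}$ choices for the stretches, their positions, and $b_1,b_2$. Each choice contributes at most
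$$(1+o(1))\,d^{4k}q^M\prod_{i=1}^r n^{-1}d^{-l_i}q^{-y_i}.$$
Any $k$ consecutive vertices of $C_\alpha$ include at most $2\max_j r_j\le1.05s$ vertices of $Z_\alpha$. So $y_i\le1.05s(\lfloor l_i/k\rfloor+1)$, where $\lfloor l_i/k\rfloor\le3$. By (11),
$$n^{-1}d^{-l_i}q^{-y_i}\le n^{-1+o(1)}d^{1.2k}\le n^{-1/5+o(1)}.$$
Summing over $r$, this class contributes $o(\mu)$.

(iii) *The same cycle.* There are $L^{O(1)}$ such $\alpha'$. If $\beta t\le L/4$, then $\mu\ge n^{1-o(1)}$ by (13), and they contribute $o(\mu)$.

Otherwise $t\ge1$ and $q^t\le e^{-\beta t/2}\le n^{-1/8}$. Let $j=|Z_{\alpha'}\setminus Z_\alpha|$. The terms with $j\ge t/6$ contribute $o(1)$.

Suppose $j<t/6$. The sets $Z_\alpha$ and $Z_{\alpha'}$ differ in exactly $2j$ vertices. For each of the eight edges of the cycle leaving $Z_\alpha$, consider the $2j+1$ vertices on each side of it. The two sets agree somewhere on each side, so this window contains an edge leaving $Z_{\alpha'}$. The eight windows are edge-disjoint, so they account for all eight such edges. Thus there are $O((j+1)^8)$ choices for $Z_{\alpha'}$. This set determines $\alpha'$ up to eight labellings. So these terms contribute $\sum_jO((j+1)^8q^j)=O(1)$.

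Altogether $\mathbb EX^2\le(1+o(1))\mu^2+O(\mu)$. By Chebyshev's inequality,
$$\mathbb P(X\le\mu/2)\le O(d^{-3K})+o(1).\tag{14}$$

*Step 4: the diagonals.* Condition on $\alpha$ occurring and on the trees at the vertices of $Z_\alpha$. Pairs that avoid these trees and are not edges of $C_\alpha$ are still independently present with probability $p$.

A path in $G$ of length less than $2k$ from $z_1$ to $z_3$ has an ear with respect to $C_\alpha$, and all its ears avoid the trees. So its first ear is preceded by at least $r_1$ edges, and its last ear is followed by at least $r_3$ edges. Since $r_1+r_3=2t$, Lemma 2 and (11) bound the probability that such a path exists by
$$O(d^{2k-2t}/n)+L^{O(1)}d^{2k}/n^2=O(d^{-2K})+o(1).$$
The same holds for $z_2,z_4$.

By Markov's inequality, with probability $1-O(d^{-2K})-o(1)$, fewer than $\mu/2$ occurring configurations have a diagonal that is not far. Together with (14), this gives a $k$-square with the required probability. ∎

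*Proof of Theorem B.* For $d\le L^2$, combine Propositions 10 and 11. By (5), $\beta\ge\max(cd,\log d)$, so both bounds take the stated form once $C_0$ is large enough.

For $d>L^2$ we have $h^*=\ell/2+o(1)$. If $d^3\le3nL$, the integer $k$ of Theorem A satisfies $|k-\ell/2|\le1$, so a.a.s. $|\delta-h^*|\le3$. If $d^3>3nL$, then (4) and monotonicity give $\operatorname{diam}G\le3$ a.a.s. Hence $\delta\le1$, while $0\le h^*\le2$. ∎

**Remark.** The Poisson law for the number of far pairs in Lemma 6 goes back to Bollobás [1] when $d\gg\log^3n$. The first-order asymptotics of the diameter for constant $d$ appear in [3].
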